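# Universes out of a single light string loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** A baby universe can grow behind the horizon of an asymptotically flat space of arbitrarily small mass. The known classical example needs a spherical gas of strings whose total content is transplanckian. We remove this requirement, together with spherical symmetry. For every tension $0<G\mu<1/4$ and every mass $M>0$ we construct an exact solution, with spatial topology $\mathbb R^3$, in which one knotted string loop keeps a baby universe expanding forever. The only other matter is dust, in an amount proportional to $M$. The string content, which had to be at least $2$ in Planck units, is now less than $6\sqrt{G\mu}\,\ln[1/(2G\mu)]$, and so can be arbitrarily small.

---

A bubble of false vacuum can grow without limit and yet take up no room in the space around it, because the growth occurs on the far side of a Schwarzschild wormhole [1,2]. In the original models such a *baby universe* develops classically from small size only if the mass $M$ seen from outside exceeds a critical value. Ansoldi and Guendelman [3] removed this threshold by using a spherical shell of strings, with rest energy $m=cR$ at radius $R$. Their shell produces a baby universe for every $M>0$, but only if

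$$Gc\ge 2 . \tag{1}$$

For $N$ loops of tension $\mu$ one has $c=2\pi N\mu$ [4], so the *total* string content must be transplanckian. The extensions reported in [4] retain this condition, and hedgehog models [5] have an analogous one. Ref. [3] also asked whether a single loop could produce a baby universe with no critical mass. Its mechanism gives no indication of this, since for $N=1$ condition (1) would demand a deficit angle larger than $2\pi$. Recent work has followed inflating regions in asymptotically flat space numerically [6], and has shown that a positively curved Friedmann region attached to such a space without a shell cannot expand indefinitely [7]. We know of no solution driven by one loop.

In this letter we show that one loop of any tension suffices, if it is accompanied by dust that disappears as $M\to0$. Let $0<G\mu<1/4$, which is the whole range in which the deficit angle $8\pi G\mu$ is less than $2\pi$. We will find a knot, depending only on $\mu$, with the following property. *For every $M>0$, Einstein's equations with zero cosmological constant have a solution whose only sources are dust and one Nambu–Goto loop of tension $\mu$ tied in that knot, such that:*

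*i) spacetime has a Cauchy surface with the topology of $\mathbb R^3$, and the parent universe is exactly the Schwarzschild exterior of mass $M$;*

*ii) the matter fills a compact region which starts from zero size, expands without bound, and after a time proportional to $GM$ can no longer signal to the parent;*

*iii) every causal geodesic that neither hits the string nor ends on the black hole singularity is future complete;*

*iv) the total rest mass of the dust is proportional to $M$, and the energy of the loop is $cR$, where $R$ is the radius of the sphere bounding the matter and*

$$Gc<6\sqrt{G\mu}\;\ln\frac{1}{2G\mu}. \tag{2}$$

Several ingredients are borrowed. Thin strings are described, as usual, by conical singularities [8]. A smeared string gas is known to imitate negative curvature in a closed universe [9], and hyperbolic surfaces with cone points give expanding universes in $2+1$ dimensions [10]. The parent will be attached by an Einstein–Straus junction [11]. Most importantly, Souto [12], extending an idea of Otal, proved that every closed orientable three-manifold has hyperbolic cone metrics with arbitrarily small deficit angle, and his proof yields a single singular curve. We follow his strategy, but replace its existence argument by an explicit polyhedron, which provides the estimates needed for (2).

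Let us begin with the field equations. For a metric

$$ds^2=-dt^2+a(t)^2h , \tag{3}$$

choose an orthonormal frame that diagonalizes the Ricci tensor of $h$. Let $\kappa_i$ be the sectional curvature of $h$ in the plane orthogonal to the $i$th axis. The stress–energy tensor is then diagonal, with

$$
\begin{aligned}
8\pi Ga^2\rho&=3(\dot a^2-1)+\sum_i(\kappa_i+1),\\
8\pi Ga^2p_i&=-(2a\ddot a+\dot a^2-1)-(\kappa_i+1).
\end{aligned}\tag{4}
$$

We take $h$ to be a *hyperbolic cone metric*. This means that $\kappa_i=-1$ except on a closed curve, near which

$$h=d\sigma^2+\sinh^2\!\sigma\,d\phi^2+\cosh^2\!\sigma\,d\zeta^2,\qquad \phi\simeq\phi+\alpha,\qquad \alpha=2\pi-8\pi G\mu . \tag{5}$$

For the scale factor we take, with $a_0>0$,

$$a=a_0(\cosh\eta-1),\qquad t=a_0(\sinh\eta-\eta),\qquad\text{so that}\qquad \dot a^2=1+\frac{2a_0}{a}. \tag{6}$$

Away from the curve, (4) describes dust of density $\rho_d=3a_0/(4\pi Ga^3)$.

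To identify the source on the curve, replace $\sinh\sigma$ in (5) by $F=g(\sigma/\delta)\sinh\sigma$. Here $g$ is smooth and positive, equals $2\pi/\alpha$ near zero, and equals $1$ when its argument exceeds $1$. The axis is now regular. Two of the curvatures, $-1$ and $-(F'/F)\tanh\sigma$, remain bounded as $\delta\to0$. The third is $\kappa_\zeta=-F''/F$, and

$$\int_{\sigma\le\delta}\kappa_\zeta\,F\,d\sigma\,d\phi=2\pi-\alpha\cosh\delta\;\longrightarrow\;8\pi G\mu .$$

By (4), the limit is a line source whose energy per unit length and tension both equal $\mu$, with no transverse stress. Its world sheet is the fixed set of the local rotations in $\phi$. It is therefore totally geodesic, and in particular obeys the Nambu–Goto equation [8]. Both sources satisfy the dominant and strong energy conditions.

We now need a suitable $h$ on the three-sphere. Define

$$b=\cos\frac{\alpha}{4}=\sin(2\pi G\mu)\in(0,1).$$

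We claim that *$S^3$ has a hyperbolic cone metric with angle $\alpha$ along a single knot of length $L$, containing an embedded ball of radius larger than $\chi_0$ that avoids the knot, where*

$$L<4\ln\frac2b,\qquad \sinh\chi_0=\frac{\sqrt b}{3}. \tag{7}$$

To prove this, work in the half space $z>0$ with metric $(dx^2+dy^2+dz^2)/z^2$. Let $\Pi$ be the region over the rectangle $0\le x\le1$, $0\le y\le b$ that lies outside the two hemispheres

$$H_1:\ (x-1)^2+y^2+z^2=b^2,\qquad H_2:\ x^2+(y-b)^2+z^2=1 .$$

The hemispheres meet above the segment from $(1-b^2,0)$ to $(1,b)$. This segment divides the rectangle into a triangle covered by $H_1$ and a trapezoid covered by $H_2$. Thus $\Pi$ is a polyhedron of finite volume with six totally geodesic faces. It has two ideal vertices, $C=\infty$ and $D=(1,b,0)$. Its four ordinary vertices $e_1,e_2,e_3,e_4$ lie above $(1-b^2,0)$, $(1,0)$, $(0,0)$ and $(0,b)$, respectively.

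Nine of the ten dihedral angles are right angles. Four are between vertical planes, and four are between a hemisphere and a vertical plane through its center. The ninth is between $H_1$ and $H_2$, whose centers are at squared distance $1+b^2$, the sum of the squared radii. The remaining edge is $e_1e_3$, where $H_2$ meets $y=0$ at the angle $\arccos b=\alpha/4$. This edge is the arc of $x^2+z^2=1-b^2$ with $0\le x\le1-b^2$. Its length $\ell$ therefore satisfies $\tanh\ell=\sqrt{1-b^2}$, that is, $\cosh\ell=1/b$.

The polyhedron also contains a ball of known size. Consider the point $(1-b/2,\;b/2,\;z_0)$ with $z_0=\sqrt{2b}$. The hyperbolic sine of its distance from a vertical plane is the Euclidean distance divided by $z_0$. For a hemisphere of radius $s$, centered at Euclidean distance $d$ from the point, it is $(d^2-s^2)/(2sz_0)$. The three faces $x=1$, $y=0$ and $y=b$ each give $b/(2z_0)$. The faces $x=0$, $H_1$ and $H_2$ give the larger values

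$$\frac{2-b}{2z_0},\qquad\frac{2-b/2}{2z_0},\qquad\frac{b+b^2/2}{2z_0}.$$

Hence $\Pi$ contains a ball whose radius has hyperbolic sine $b/(2z_0)=\sqrt{b/8}>\sqrt b/3$.

Next, on the unit sphere $S^3\subset\mathbb R^4$, with coordinates $q_1,\dots,q_4$, consider the five disjoint circles

$$C_\pm=\{q_1=0,\ q_2=\pm\tfrac12\},\qquad D_\pm=\{q_3=0,\ q_4=\pm\tfrac12\},\qquad \mathcal K=\{q_2=q_4=0\}.$$

The orthant $q_i\ge0$ is a tetrahedron, whose vertex on the $i$th axis we also call $e_i$. Collapse the arcs in which $C_+$ and $D_+$ cross its boundary to points $C$ and $D$. The result has the same faces, edges and vertices as $\Pi$:

| Face of the orthant | Face of $\Pi$ | Vertices in cyclic order |
|---|---|---|
| $q_1=0,\ q_2<1/2$ | $x=0$ | $C,e_3,e_4$ |
| $q_1=0,\ q_2>1/2$ | $x=1$ | $C,e_2,D$ |
| $q_3=0,\ q_4<1/2$ | $H_1$ | $D,e_1,e_2$ |
| $q_3=0,\ q_4>1/2$ | $y=b$ | $D,e_4,C$ |
| $q_2=0$ | $H_2$ | $e_1,e_3,e_4,D$ |
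| $q_4=0$ | $y=0$ | $e_1,e_2,C,e_3$ |

We can therefore give the orthant, with the two arcs deleted, the metric of $\Pi$. We extend this metric to all sixteen orthants by the reflections $q_i\to-q_i$. Four copies of $\Pi$ meet along each edge, and eight at each ordinary vertex. The metric is thus smooth except on $\mathcal K$, which consists of four copies of $e_1e_3$ and has cone angle $\alpha$. Reflections match the horospherical sections at the ideal vertices, so the four deleted circles become complete torus cusps. We have obtained a cone metric of finite volume on the complement of $C_\pm$ and $D_\pm$, in which $\mathcal K$ has length $4\,\mathrm{arccosh}(1/b)<4\ln(2/b)$.

The cusps are closed by the Dehn filling theorem of Hodgson and Kerckhoff [13] (see also Sec. 2.1 of [12]), which reads as follows. Take a complete orientable hyperbolic cone manifold of finite volume, with torus cusps and with cone angle at most $2\pi$ along closed curves. Replace each cusp by a solid torus in which a chosen simple curve on the cusp torus, the *slope*, bounds a disc. If finitely many slopes are avoided on each cusp, the resulting closed manifold has a hyperbolic cone metric with the same singular curves and angles, smooth in the solid tori. These metrics are deformations of the original one, and converge to it on compact sets as all the slopes go to infinity.

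As in [12], the slopes can be chosen so that the topology does not change. The pairs $C_\pm$ and $D_\pm$ bound the disjoint annuli $\{q_1=0,\ |q_2|\le1/2\}$ and $\{q_3=0,\ |q_4|\le1/2\}$. Cut along each annulus, rotate one side through $n$ full turns, and glue back. This defines a homeomorphism $\Phi_n$ of the complement of the four circles, which adds $\pm n$ longitudes to the meridian of each circle. Filling along the meridians gives $S^3$, and hence so does filling along their images under $\Phi_n$.

These slopes go to infinity with $n$. For large $n$ we therefore obtain a hyperbolic cone metric on $S^3$, singular only along the knot $\Phi_n^{-1}(\mathcal K)$. Our estimates for the length and for the ball were strict, so by convergence they hold for large $n$. This proves the claim. We fix one such $n$ and call the resulting space $X$.

We can now attach the parent universe. Let $B\subset X$ be the open ball of radius $\chi_0$ concentric with the larger embedded ball, and let $\mathcal M_-$ be the spacetime (3), (6) over $X\setminus B$. Although $\mathcal M_-$ is not spherically symmetric, a neighborhood of its boundary $\Sigma$ is. The areal radius of $\Sigma$ is $R=a\sinh\chi_0$. Given $M>0$, set

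$$a_0=\frac{GM}{\sinh^3\chi_0},\qquad\Gamma=\cosh\chi_0 .$$

Equation (6) becomes

$$\dot R^2+1-\frac{2GM}{R}=\Gamma^2 . \tag{8}$$

This is the equation of an unbounded radial geodesic, with Killing energy $\Gamma$, in the Schwarzschild geometry of mass $M$.

Use Kruskal coordinates that increase to the future, with $UV=(1-r/2GM)\,e^{r/2GM}$ and with the parent exterior at $U<0<V$. Choose the geodesic (8) that leaves the white hole through the *other* exterior, $V<0<U$. Let $\mathcal M_+$ be the side of it that contains the parent, and glue $\mathcal M_+$ to $\mathcal M_-$ at equal proper times. The induced metrics agree.

Let $\nu$ be the unit normal pointing from $\mathcal M_-$ to $\mathcal M_+$, and let $\epsilon_\pm$ be the sign of $\nu\cdot\partial r$ on the two sides. In $\mathcal M_-$ the normal points into $B$, so $\epsilon_-=-1$. In $\mathcal M_+$ it points toward the throat once $R>2GM$. Since $|\nu\cdot\partial r|=\Gamma$ never vanishes, $\epsilon_+=-1$ at all times. On both sides $\Sigma$ is ruled by geodesics, and the extrinsic curvatures are

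$$K^{t}{}_{t}\big|_\pm=0,\qquad K^\theta{}_\theta\big|_\pm=K^\varphi{}_\varphi\big|_\pm=-\frac{\Gamma}{R}.$$

The junction conditions [14] thus hold with no surface layer, *for every positive value of $M$*.

To read off the causal structure, define functions $(u,v)$ on the whole spacetime. On $\mathcal M_+$ they equal $(U,V)$. On $\mathcal M_-$ they take the values that $(U,V)$ have on $\Sigma$ at the same $t$. Both are nondecreasing along future directed causal curves, and $u+v$ is strictly increasing. Because $X\setminus B$ is compact, compact subsets of $\{uv<1\}$ have compact preimages.

A future directed causal curve starting at $(u_0,v_0)$, with $u_0+v_0<0$, stays in the triangle $u\ge u_0$, $v\ge v_0$, $u+v\le0$ until it reaches $u+v=0$. This triangle is a compact subset of $\{uv<1\}$. In a spacetime with a time function, an inextendible causal curve cannot remain in a compact set, so such a curve does reach $u+v=0$. The same holds toward the past, and therefore $u+v=0$ is a Cauchy surface. It consists of the three-ball $X\setminus B$ with $S^2\times[0,\infty)$ attached, which is $\mathbb R^3$. This proves i).

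The boundary $\Sigma$ crosses $U=0$ at the time $t_h$ when $R=2GM$. By (6), $t_h$ is proportional to $GM$. Afterwards $u>0$ throughout $\mathcal M_-$, whereas the parent lies in $u<0$, so no signal can reach it. The volume of $\mathcal M_-$ grows from zero as $a^3$, and $a>t$. This proves ii).

For iii), let $k$ be the tangent of a causal geodesic with affine parameter $\lambda$, and let $E=dt/d\lambda$ be its energy relative to the dust. In $\mathcal M_-$ the spatial momentum redshifts as $1/a$, so $E$ does not increase. Nor can it increase during an excursion through $\mathcal M_+$. Indeed, on $\Sigma$ the Schwarzschild Killing field is $\xi=\Gamma\,\partial_t+\dot R\,\nu$, so the conserved quantity is

$$-\xi\cdot k=\Gamma E-\dot R\,(k\cdot\nu).$$

Here $\dot R>0$, while $k\cdot\nu\ge0$ on entry and $k\cdot\nu\le0$ on exit. Hence $E_{\rm exit}\le E_{\rm entry}$, and $E$ is bounded by its initial value $E_0$.

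There are now three cases. If the geodesic eventually stays in $\mathcal M_+$, it is a Kruskal geodesic, which is complete unless it reaches $r=0$. If it eventually stays in $\mathcal M_-$ and misses the string, then $t\to\infty$ and $d\lambda\ge dt/E_0$, so it is complete. Otherwise it makes infinitely many excursions. Between two of them its spatial projection is a geodesic of $X$ which, by convexity, must leave the larger embedded ball before it can return to $B$. It therefore covers at least a fixed comoving distance, at a rate of at most $E_0/a$ per unit $\lambda$. Since $a$ increases, these passages have affine lengths bounded below, and the geodesic is again complete. This proves iii).

Finally, the rest mass of the dust and the energy of the loop are

$$m_d=\frac{3\,\mathrm{Vol}(X\setminus B)}{4\pi\sinh^3\chi_0}\,M,\qquad m=\mu La=cR,\qquad c=\frac{\mu L}{\sinh\chi_0}. \tag{9}$$

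By (7), $Gc<12\,G\mu\,b^{-1/2}\ln(2/b)$. The function $b^{-1/2}\ln(2/b)$ is decreasing, and $b=\sin(2\pi G\mu)\ge4G\mu$. This gives (2) and completes the proof of iv).

It is natural to ask how much freedom there is in the choice of matter. Everything except the bound (2) holds for any hyperbolic cone metric on $S^3$ with angle $\alpha$ along a knot. The figure-eight knot has one for all $\alpha<2\pi/3$ [15], so this simple loop already works when $G\mu>1/6$. On the other hand, the complement of the singular curve must admit a complete hyperbolic metric of finite volume [16]. Within the ansatz (3), (5), an unknotted loop is therefore excluded.

The dust serves only to confine the field of the throat to a round cavity. If we set $a_0=0$, the region next to the cavity is flat, and a junction along any timelike spherical surface requires a shell of energy $m_\Sigma$ with

$$\frac{Gm_\Sigma}{R}=-\sqrt{\dot R^2+1}-\epsilon_+\sqrt{\dot R^2+1-\frac{2GM}{R}} .$$

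This is negative for every $M>0$, so the dust cannot simply be omitted. It does not drive the expansion, however. It decelerates it, and by (9) its energy relative to the loop falls as $M/(\mu a)$. As $M\to0$ at fixed $t>0$, we have $a\to t$ and $\rho_d\to0$. The parent becomes Minkowski space, and the baby universe becomes a flat expanding region containing only the loop.

These results change the interpretation of the missing mass threshold. In [3], condition (1) was linked to the idea that baby universe production becomes unsuppressed at transplanckian scales. At the classical level, we find that neither the tension nor the total string content need be large. For $G\mu=10^{-7}$, the spherical shell needs more than three million loops and $Gc\ge2$, whereas our solution has one loop and $Gc<0.03$. What is required instead is a sufficiently complicated knot. There is no conflict with the recollapse result of [7], which assumes positive spatial curvature: the loop allows a region with the topology of a ball to be negatively curved everywhere else and still close up behind the throat.

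Several questions remain open. We have not constructed a solution with $M>0$ and strictly no dust, so the single loop problem of [3] is answered here only with this additional source, whose amount vanishes with $M$. As in [3], the string is infinitely thin and the solution emerges from a white hole singularity, as the Farhi–Guth argument [17] leads one to expect. We have also not studied stability, or the quantum probability of forming the required knots. That probability would have to be known before any conclusion is drawn about production rates.

---

[1] K. Sato, M. Sasaki, H. Kodama and K. Maeda, Prog. Theor. Phys. **65**, 1443 (1981).

[2] S. K. Blau, E. I. Guendelman and A. H. Guth, Phys. Rev. D **35**, 1747 (1987); V. A. Berezin, V. A. Kuzmin and I. I. Tkachev, Phys. Rev. D **36**, 2919 (1987).

[3] S. Ansoldi and E. I. Guendelman, *Universes out of almost empty space*, arXiv:0706.1233.

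[4] S. Ansoldi, E. I. Guendelman and I. Shilon, arXiv:0711.2198; see also E. I. Guendelman, arXiv:1003.3975.

[5] E. I. Guendelman and A. Rabinowitz, Phys. Rev. D **44**, 3152 (1991).

[6] S. E. Brady, T. W. Baumgarte and K. Clough, arXiv:2607.06441.

[7] D. A. Easson, arXiv:2606.25023.

[8] A. Vilenkin, Phys. Rev. D **23**, 852 (1981); J. A. G. Vickers, Class. Quantum Grav. **4**, 1 (1987); W. G. Unruh, G. Hayward, W. Israel and D. McManus, Phys. Rev. Lett. **62**, 2897 (1989).

[9] M. Kamionkowski and N. Toumbas, Phys. Rev. Lett. **77**, 587 (1996).

[10] R. Benedetti and E. Guadagnini, Nucl. Phys. B **588**, 436 (2000).

[11] A. Einstein and E. G. Straus, Rev. Mod. Phys. **17**, 120 (1945).

[12] J. Souto, *Hyperbolic cone-manifolds with large cone-angles*, Geom. Topol. **7**, 789 (2003).

[13] C. D. Hodgson and S. P. Kerckhoff, *Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery*, J. Differential Geom. **48**, 1 (1998).

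[14] W. Israel, Nuovo Cimento B **44**, 1 (1966); erratum, **48**, 463 (1967).

[15] H. M. Hilden, M. T. Lozano and J. M. Montesinos-Amilibia, J. Math. Sci. Univ. Tokyo **2**, 501 (1995).

[16] S. Kojima, J. Differential Geom. **49**, 469 (1998).

[17] E. Farhi and A. H. Guth, Phys. Lett. B **183**, 149 (1987).
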